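# On modules over the Iwasawa algebra of $\mathcal O_F$ with a semilinear action of $\mathcal O_F^\times$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F\ne\mathbb Q_p$ be a finite extension of $\mathbb Q_p$, $E$ a field of characteristic $p$ and $\Gamma$ an open subgroup of $\mathcal O_F^\times$. Hu, Morra and Schraen proved that every non-zero $\Gamma$-stable ideal of $E[[\mathcal O_F]]$ is open. We extend this to a classification, up to finite length, of all finitely generated $E[[\mathcal O_F]]$-modules with a continuous semilinear action of $\Gamma$. In particular the reflexive ones are free, which answers a question of these authors. We also make their theorem effective, with a bound that is optimal up to a constant depending only on $F$.

**Contents.** 1. Introduction. 2. Some Witt vector algebra. 3. The main result. 4. The effective bound. 5. Applications.

## 1. Introduction

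Let $F$ be an extension of $\mathbb Q_p$ of degree $n$, and let $E$ be a field of characteristic $p$. The upper unipotent subgroup $U\simeq\mathcal O_F$ of $\mathrm{GL}_2(\mathcal O_F)$ is normalised by $\mathrm{diag}(\mathcal O_F^\times,1)$. The dual of a smooth $E$-representation of $\mathrm{GL}_2(F)$ is thus a module over $A=E[[U]]$ with a semilinear action of $\mathcal O_F^\times$. Fix an open subgroup $\Gamma\subset\mathcal O_F^\times$. By a *$\Gamma$-module* we mean a finitely generated $A$-module with a continuous semilinear action of $\Gamma$. Continuity is automatic if $E$ is finite.

The main theorem of Hu, Morra and Schraen [HMS] says that the non-zero $\Gamma$-submodules of $A$ have finite codimension. They deduce that any $\Gamma$-module agrees with its reflexive hull up to finite length, and that this hull is locally free away from the closed point. They ask whether it is free when $n\geq3$ [HMS, §4].

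We determine these hulls completely. For $u\in F/U$, let $L_u$ be the free $A$-module of rank one of $E$-valued measures on $u+U$. Call *graded representation* a finite-dimensional smooth representation $R$ of $\Gamma$ with a decomposition $R=\bigoplus_{u\in F/U}R_u$ such that $\gamma R_u=R_{\gamma u}$. Then $L(R)=\bigoplus_uL_u\otimes_ER_u$ is a $\Gamma$-module.

**Theorem 1.1.** *Suppose $F\neq\mathbb Q_p$. The functor $R\mapsto L(R)$ is an equivalence from graded representations to reflexive $\Gamma$-modules. In particular, reflexive $\Gamma$-modules are free. Every $\Gamma$-module $M$ lies in an exact sequence of $\Gamma$-modules*
$$0\to M'\to M\to L(R)\to M''\to0$$
*with $M'$ and $M''$ finite-dimensional over $E$.*

The classification fails for $F=\mathbb Q_p$ (Remark 3.7). For ideals we have a quantitative statement. Let $\mathfrak m$ be the maximal ideal of $A$. The *degree* of $g\in A$ is the largest $d$ with $g\in\mathfrak m^d$.

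**Theorem 1.2.** *There is a constant $c(F)$ with the following property. Let $m,d\ge1$, and let $I\subset A$ be an ideal stable under $1+p^m\mathcal O_F$ that contains an element of degree $d$. Then*
$$\mathfrak m^N\subset I\quad\text{for all }N\ \ge\ c(F)\,p^m\,d\log(d+1).$$
*If $F\ne\mathbb Q_p$, this is optimal for all $m$ and $d$, up to the value of $c(F)$.*

The closest earlier results, besides [HMS], are Chai's rigidity theorem for formal groups [Ch] and the control theorems of [AWZ], [AW] and [Ar]. They constrain stable ideals, hence supports of modules. To our knowledge they give neither freeness nor a bound on $N$.

We take from these works the idea of studying $\gamma^{p^r}$ as $r\to\infty$. We use it to attach to a $\Gamma$-module a spectrum, which plays the role of Sen's weights [Se]. Passing to characteristic zero and using normalised traces in the manner of Tate [Ta], we show that a non-standard point of the spectrum produces a valuation outside a certain cone. The lattice $M$ forces this valuation into the cone. Once such points are excluded, $M$ becomes a sheaf on $F$, as in Colmez's work on $(\varphi,\Gamma)$-modules [Co].

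The period rings are those of [FF]; they are applied to $A$, for $F$ unramified, in [BHHMS]. A logarithmic loss of the kind in Theorem 1.2 occurs in Arsovski's interpolation estimates at roots of unity [Ars].

*Notation.* Write $n=ef$, let $\mathbb F_q$ with $q=p^f$ be the residue field, $\varpi$ a uniformiser, and $F_0\subset F$ the maximal unramified subfield. For $j=ek+i\in\mathbb Z$ with $0\le i<e$, put $\varpi_j=p^k\varpi^i$.

We identify $U$ with $\mathcal O_F$ and write $\delta_u$ for Dirac measures, so that $\gamma\delta_u=\delta_{\gamma u}$. For $k\in\mathbb Z$ put $A_k=E[[p^kU]]$, with maximal ideal $\mathfrak m_k$, and put $\tilde A=\bigcup_kA_k$. Thus $L_u=A\delta_u\subset\tilde A$.

Fix a generator $\ell$ of the $\mathcal O_F$-module $\mathrm{Hom}(\mathcal O_F,\mathbb Z_p)$, and $\mathbb Z_p$-bases $(a_i)$, $(a_i^\vee)$ of $\mathcal O_F$ dual for $(a,b)\mapsto\ell(ab)$. The *symbol* of an element of a valued ring is its leading term in the associated graded ring.

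## 2. Some Witt vector algebra

This section does not involve $\Gamma$-modules. Its goal is Proposition 2.4.

### 2.1. The logarithm of a character

Let $\mathbf k\supset\mathbb F_q$ be a perfect field, complete for a non-trivial real valuation $v$. Let $B^b\subset W(\mathbf k)[1/p]$ be the ring of sums $\sum[x_j]p^j$ with $(x_j)$ bounded. For $\rho>0$, the formula $v_\rho=\min_j(v(x_j)+je\rho)$ defines a valuation on $B^b$ [FF, §1.4].

Let $B_\rho(\mathbf k)$ be the completion and put $B_{F,\rho}(\mathbf k)=B_\rho(\mathbf k)\otimes_{F_0}F$. On this ring,
$$v_\rho\Big(\sum[x_j]\varpi_j\Big)=\min_j\,(v(x_j)+j\rho),\qquad \operatorname{gr}B_{F,\rho}(\mathbf k)=(\operatorname{gr}\mathbf k)[\varpi^{\pm1}].$$

Let $X(\mathbf k)$ be the group of continuous characters $\tau:F\to1+\mathfrak m_{\mathbf k}$, written additively. It is an $F$-vector space via $(b\tau)(a)=\tau(ab)$. The form $\ell$ identifies it with $(1+\mathfrak m_{\mathbf k})\otimes_{\mathbb Z_p}\mathcal O_F$. Hence
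$$\Lambda(\tau)=\sum_i\log[\tau(a_i)]\otimes a_i^\vee\in B_\rho(\mathbf k)\otimes_{\mathbb Q_p}F$$
is $F$-linear in $\tau$. Let $\eta(\tau)$ be its image in $B_{F,\rho}(\mathbf k)$. If $\mathbf k$ contains $E$ as a trivially valued subfield, elements of $\tilde A$ are functions on $X(\mathbf k)$, by $\delta_a(\tau)=\tau(a)$.

*For the rest of Section 2, $E$ is algebraically closed and $n\geq2$.*

**Lemma 2.1.** *There are coordinates $A=E[[y_0,\dots,y_{n-1}]]$ such that, putting $Y_j=y_{j\bmod n}^{\,p^{-\lfloor j/e\rfloor}}\in\tilde A$ for $j\in\mathbb Z$, we have*
$$\eta(\tau)=\sum_{j\in\mathbb Z}[Y_j(\tau)]\,\varpi_j .$$

*Proof.* Let $\mathrm{AH}$ be the Artin–Hasse exponential. From $[\mathrm{AH}(y)]=\lim\mathrm{AH}([y^{1/p^k}])^{p^k}$ we get $\log[\mathrm{AH}(y)]=\sum_{k\in\mathbb Z}[y^{p^{-k}}]p^k$.

Let $(\alpha_l)$ be a basis of $\mathbb F_q/\mathbb F_p$, and $(b_l)$ the basis of $W(\mathbb F_q)$ trace-dual to $([\alpha_l])$. Then $\sum_lb_l[\alpha_l^{p^k}]$ is $1$ if $f\mid k$ and $0$ otherwise. For $0\le j=ek+i<n$, the character
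$$\tau_j(y)=\sum_l\mathrm{AH}(\alpha_l^{p^k}y)\otimes b_l\varpi^i$$
therefore satisfies $\eta(\tau_j(y))=\sum_{k'\equiv k\bmod f}[y^{p^{-k'}}]p^{k'}\varpi^i$.

The tangent vectors $\sum_l\alpha_l^{p^k}\otimes b_l\varpi^i$ form a basis of $E\otimes\mathcal O_F$. So $(y_j)\mapsto\sum_j\tau_j(y_j)$ is an isomorphism from formal affine space onto $\operatorname{Spf}A$. ∎

### 2.2. A monomial valuation

Give $A$ a monomial valuation $v$ for which the $v(y_i)$ are positive and linearly independent over $\mathbb Q$. Put $h(j)=v(Y_j)$, so that $h(j+n)=h(j)/q$. We choose $h(j)$ close to $p^{-j/e}$ for $0\le j<n$. Then $h$ is strictly decreasing and strictly convex on $\mathbb Z$. Extend it to $\mathbb R$ by linear interpolation, and put
$$\rho_j=h(j)-h(j+1),\qquad\mathcal P=\sum_i\mathbb Q_{\ge0}\,v(y_i).$$
We have $v(A\setminus0)\subset\mathcal P$. Since $n\ge2$, the numbers $h(j)$ and $h(j+1)$ are positive rational multiples of two different $v(y_i)$. Hence
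$$\mathcal P\cap\mathbb Q\rho_j=\{0\}.\tag{1}$$

Let $K$ be the completion of $\operatorname{Frac}A$. It is the field of series $\sum_{\alpha\in\mathbb Z^n}c_\alpha y^\alpha$ whose terms tend to $0$. Let $\tilde K$ and $C$ be the completions of its perfect closure $K^{\rm perf}$ and of its algebraic closure $\bar K$. All these fields have residue field $E$.

Let $z\in X(\tilde K)$ be the character $a\mapsto\delta_a$, and put $\zeta=\eta(z)$. Shrink $\Gamma$ so that $v(\gamma y_i-y_i)>v(y_i)$ for all $\gamma\in\Gamma$ and all $i$. Then $\Gamma$ acts isometrically on $K$. Let $\mathcal G$ be the group of automorphisms of $\bar K$ that extend an element of $\Gamma$. It acts on $C$ and $X(C)$. If $g$ extends $\gamma$, then $gz=\gamma z$ and $g\zeta=\gamma\zeta$.

For $\tau\in X(C)$, put
$$\nu(\tau)=\inf_{\rho>0}\frac{v_\rho(\eta(\tau))-v_\rho(\zeta)}{\rho}.$$
This function is ultrametric, $\nu(z)=0$, and $\nu(b\tau)=\operatorname{val}_\varpi(b)+\nu(\tau)$.

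**Lemma 2.2.** (i) *We have $\nu(\tau)\ge s$ if and only if $v(Y_i(\tau))\ge h(i-s)$ for all $i$. If $\tau\neq0$ and $s=\nu(\tau)$, equality holds for all $i$ in some class modulo $n$. In particular $\nu$ defines the natural topology of $X(C)$.*

(ii) *Let $k\in\mathbb Z$. For $\nu(\tau)\ge k$, let $c_j(\tau)\in E$ be the product of the residues of $Y_{j+k}(\tau)/Y_j$ and of $\varpi_{j+k}/(\varpi_j\varpi^k)$. Then $c_j$ is additive, $c_{j-n}=c_j^q$, and $c_j(uz)$ is the residue of $u/\varpi^k$. All the $c_j(\tau)$ vanish if and only if $\nu(\tau)>k$.*

*Proof.* By convexity, $h(t)=\sup_{\rho>0}(v_\rho(\zeta)-t\rho)$. With Lemma 2.1 this gives the equivalence in (i). The inequalities depend only on $i$ modulo $n$, so one of them is an equality when $s=\nu(\tau)$.

For $\rho_j<\rho<\rho_{j-1}$, the symbol of $\zeta$ is $Y_j\varpi_j$. The class of $\eta(\tau)$ in degree $v_\rho(\varpi^k\zeta)$ is then $c_j(\tau)$ times the symbol of $\varpi^k\zeta$. As $\eta$ is $F$-linear, this gives additivity and the value of $c_j(uz)$. The rest follows from $Y_{j-n}=Y_j^q$ and (i). ∎

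### 2.3. Points with finite orbit

**Lemma 2.3.** *Let $j<0$ be so negative that $\rho=\rho_j>\max_iv(y_i)$. Then $C^\sharp=B_{F,\rho}(C)/\zeta$ is a valued field with graded ring $\operatorname{gr}B_{F,\rho}(C)/(\operatorname{gr}\zeta)$. Every non-zero element of $C^\sharp$ with finite $\mathcal G$-orbit has valuation in $\mathbb Q\rho$.*

*Proof. Step 1: untilting.* The symbol of $\zeta$ is $Y_j\varpi_j+Y_{j+1}\varpi_{j+1}$. Thus $\zeta$ is a unit multiple of $\varpi-[t](1+b_0)$, where $t\in K$ is a monomial of valuation $\rho$ and $v_\rho(b_0)>0$.

Let $\mathbf k=\tilde K$ or $C$, and let $\epsilon=\min(\rho,v_\rho(b_0))$. Substituting for $\varpi$ shows that every $b\in B_{F,\rho}(\mathbf k)$ satisfies
$$b\equiv[x]+b'\pmod\zeta,\qquad v(x)\ge v_\rho(b),\quad v_\rho(b')\ge v_\rho(b)+\epsilon .$$
The ideal $(\zeta)$ is closed because $v_\rho$ is multiplicative. By iteration, either $b\equiv0$, or $b\equiv[x](1+b'')$ with $x\ne0$ and $v_\rho(b'')>0$. So $\mathbf k^\sharp=B_{F,\rho}(\mathbf k)/\zeta$ is a complete valued field with the stated graded ring.

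The same iteration shows that $W(\mathcal O_{\mathbf k})\otimes_{W(\mathbb F_q)}\mathcal O_F\to\mathcal O_{\mathbf k^\sharp}$ is onto. Its kernel thus contains an element $\varpi-[t]\cdot(\text{unit})$, which can be chosen over $\tilde K$. The quotient by such a primitive element of degree one is the valuation ring of a perfectoid field with tilt $\mathbf k$ [FF, Chapters 2–3], and that field must be $\mathbf k^\sharp$.

By the tilting equivalence [Sc, Theorem 3.7], $C^\sharp$ is the completed algebraic closure of $\tilde K^\sharp$, with Galois group $\operatorname{Aut}(\bar K/K)$. By the Ax–Sen–Tate theorem [Ax], its fixed field is $\tilde K^\sharp$. Taking the product over an orbit, we are reduced to elements of $(\tilde K^\sharp)^\Gamma$.

*Step 2: finite levels.* Put $\breve F=W(E)[1/p]\otimes_{F_0}F$. For $k\ge0$, map $W(E)[[p^{-k}U]]$ to $W(\mathcal O_{\tilde K})$ by $\delta_u\mapsto[\delta_u]$. Choose coordinates $\tilde y_{k,i}$ of $W(E)[[p^{-k}U]]$ lifting the $y_i^{1/p^k}$. By the choice of $\rho$, their symbols are the $y_i^{1/p^k}$.

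Hence $v_\rho$ is a Gauss valuation on $\breve F[\tilde y_{k,i}^{\pm1}]$, and the closure $\mathcal B_k$ of this ring consists of convergent Laurent series. Its elements with monomial symbol are units. So $\mathcal B_k$ is $\Gamma$-stable and is contained in $\mathcal B_{k+1}$. It contains $\zeta$ by the definition of $\eta$.

The substitution of Step 1 works in $\mathcal B_k$, with sums $\sum[c_\alpha]\tilde y_k^\alpha$ in place of $[x]$. It shows that $H_k=\mathcal B_k/\zeta$ is a complete subfield of $\tilde K^\sharp$ with value group $p^{-k}v(K^\times)$. For $x\in\tilde A$, the element $[x]$ is the limit of the $p^k$-th powers of any lifts of $x^{1/p^k}$. Hence $\bigcup H_k$ is dense in $\tilde K^\sharp$.

For $l\ge k$ we have
$$H_l=\bigoplus_{u\in p^{-l}U/p^{-k}U}H_k[\delta_u].$$
Indeed, the sum is a complete field containing the $\tilde y_{l,i}$, and it is direct by comparison of value groups. The projections onto $H_k$ are compatible as $l$ varies and are $\Gamma$-equivariant.

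The monomials $\tilde y_l^\alpha$ with $0\le\alpha_i<p^{l-k}$ form an orthogonal basis of $H_l/H_k$. They have valuation at most $\sum v(y_i)$, and their projections are integral. So the projections lower valuations by at most $\sum v(y_i)$. They extend to maps $\mathrm{pr}_k:\tilde K^\sharp\to H_k$ with $\mathrm{pr}_k(b)\to b$. It now suffices to show that every $b\in H_k^\Gamma$ is algebraic over $\breve F$.

*Step 3: invariants.* Let $\Omega\supset\breve F$ be complete and algebraically closed with value group $\mathbb R$. Then $\mathcal B_k\widehat\otimes\Omega$ is the affinoid algebra of a product of circles in the open polydisc of characters $\chi$ of $p^{-k}U$. For each embedding $\sigma:F\to\Omega$, put
$$\lambda_\sigma(\chi)=\sum_i\sigma(a_i^\vee)\log\chi(a_i).$$
These $n$ functions are local coordinates at every point, and $\gamma$ multiplies $\lambda_\sigma$ by $\sigma(\gamma)$. Moreover $\zeta=\lambda_{\rm id}$. Thus $H_k\widehat\otimes\Omega$ is a smooth affinoid algebra with local coordinates $(\lambda_\sigma)_{\sigma\ne\rm id}$.

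Differentiating the invariance of $b$ gives $\sum_{\sigma\neq\rm id}\sigma(a)\lambda_\sigma\,\partial b/\partial\lambda_\sigma=0$ for all $a\in F$. Embeddings are linearly independent and the local rings are domains, so all partial derivatives of $b$ vanish. Thus $b$ is constant on each of the finitely many connected components, and it satisfies a non-zero polynomial over $\Omega$. As $H_k\otimes\Omega$ injects into $H_k\widehat\otimes\Omega$, it satisfies one over $\breve F$. ∎

**Proposition 2.4.** *Let $\tau\in X(C)\setminus Fz$. Suppose that its class modulo $Fz$ has finite $\mathcal G$-orbit and that $s=\nu(\tau)$ is maximal in this class. Then there is $i\in\mathbb Z$ with*
$$v(Y_i(\tau))=h(i-s)\notin\mathcal P .$$

*Proof.* For $j\ll0$ and $\rho=\rho_j$, the image $b_j$ of $\eta(\tau)$ in $C^\sharp$ has finite orbit. By Lemma 2.3, $v(b_j)\in\mathbb Q\rho_j\cup\{\infty\}$. Note that $h(t)+t\rho_j$ is minimal exactly on $[j,j+1]$.

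Suppose $s\in\mathbb Z$, and use Lemma 2.2(ii) with $k=s$. The class of $\eta(\tau)$ in degree $h(j)+(j+s)\rho_j$ is
$$\varpi^s(c_jY_j\varpi_j+c_{j+1}Y_{j+1}\varpi_{j+1})\equiv\varpi^s(c_j-c_{j+1})Y_j\varpi_j\pmod{\operatorname{gr}\zeta}.$$
Since $h(j)\notin\mathbb Q\rho_j$, we get $c_j=c_{j+1}$ for $j\ll0$. The relation $c_{j-n}=c_j^q$ shows that all the $c_j$ equal one $c\in\mathbb F_q$. Then $\nu(\tau-[c]\varpi^sz)>s$, contrary to maximality.

So $s\notin\mathbb Z$. Choose $i\ll0$ with $v(Y_i(\tau))=h(i-s)$, and put $j=\lfloor i-s\rfloor$. The only point of $\mathbb Z-s$ in $[j,j+1]$ is $i-s$. Hence the symbol of $\eta(\tau)$ for $v_{\rho_j}$ is the unit $Y_i(\tau)\varpi_i$, and $v(b_j)=h(i-s)+i\rho_j$. The positive number $h(i-s)$ thus lies in $\mathbb Q\rho_j$, and we conclude by (1). ∎

## 3. The main result

We prove Theorem 1.1, starting with a reduction.

**Lemma 3.1.** *It suffices to show that, for $E$ algebraically closed, every reflexive $\Gamma$-module becomes a direct sum of modules $L_u$ after shrinking $\Gamma$.*

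*Proof.* Let $\Gamma'\subset\Gamma$ be open. A small ball around a non-zero point of $F$ is a disjoint union of $p^n$ balls in a single $\Gamma'$-orbit. It has mass zero for any $\Gamma'$-invariant measure. So $\tilde A^{\Gamma'}=E$, and $\operatorname{Hom}_{A,\Gamma'}(L_u,L_{u'})$ is $E$ if $u=u'$ in $F/U$ and $0$ otherwise.

Put $R_u(M)=\bigcup_{\Gamma'}\operatorname{Hom}_{A,\Gamma'}(L_u,M)$, and let $\Gamma$ act on $R(M)=\bigoplus R_u(M)$ by conjugation. Then $R(L(R))=R$. The equivalence therefore amounts to the bijectivity of the evaluation map $L(R(M))\to M$ for $M$ reflexive. This is unaffected by shrinking $\Gamma$, and it holds for sums of modules $L_u$.

It can also be checked over $\bar E$. Indeed $\bar E[[U]]$ is faithfully flat over $A$, and the exact functor $\widehat\otimes_E\bar E$ commutes with $\Gamma'$-invariants, which are then finite-dimensional.

Finally, as in [HMS, Corollaire 4.3], the kernel and cokernel of $M\to M^{**}$ have non-zero stable annihilators. They are finite-dimensional by [HMS], or by Theorem 1.2. ∎

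From now on we are in the setting of §2.2, and $M$ is reflexive of rank $d\ge1$.

### 3.1. The spectrum

Put $V=M\otimes_AK$. For $K'/K$ finite separable, give $V'=V\otimes_KK'$ the valuation attached to a basis. For an additive operator $T$, put $v(T)=\inf_x(v(Tx)-v(x))$. For a sequence of operators or scalars, write
$$T_r=O(\omega)\quad\text{if}\quad\liminf_rp^{-r}v(T_r)\ge\omega .$$
This does not depend on the basis, and $O(\omega)O(\omega')=O(\omega+\omega')$.

By Hensel's lemma, every $\gamma$ close to $1$ has a unique extension to $K'$ close to the identity. So an open subgroup of $\Gamma$ acts on $K'$ and $V'$, and on both $v(\gamma-1)\to\infty$ as $\gamma\to1$. Since $\gamma^{p^r}-1=(\gamma-1)^{p^r}$, for each $a\in F$ there is $\epsilon>0$ with
$$v(\exp(p^ra)-1)\ge\epsilon p^r\qquad(r\gg0).\tag2$$

Let $\mathcal R=\bar K[F]$ be the commutative group algebra with basis $(t_a)_{a\in F}$. The group $\mathcal G$ acts on the coefficients, and $U$ acts $\bar K$-linearly by $u\cdot t_a=z(ua)t_a$. For $G=\sum c_at_a$, and for $K'$ and $r$ large enough, define an operator on $V'$ by
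$$G_r=\sum_ac_a^{p^r}\exp(p^ra).$$
It is additive in $G$, and
$$\begin{gathered}(G^p)_r=G_{r+1},\qquad (GG')_r=G_rG'_r+O(\infty),\\ \delta_u^{-1}G_r\delta_u=(u\cdot G)_r+O(\infty),\qquad gG_rg^{-1}=(gG)_r .\end{gathered}\tag3$$
The second formula holds because, by (2), $\exp(p^ra)$ moves $c^{p^r}$ by an element of valuation at least $p^r(v(c)+\epsilon p^r)$. The third follows from $\delta_u^{-1}\gamma\delta_u=\delta_{(\gamma-1)u}\gamma$, since $\exp(p^ra)-1-p^ra$ is $p^{2r}$ times a bounded element of $F$. The last follows from the commutativity of $\Gamma$ and the uniqueness of the extensions.

Put $w(G)=\liminf p^{-r}v(G_r)$. For $k\ge0$ we have $K=\bigoplus_{u\in U/p^kU}\delta_uK^{p^k}$. Fix a basis of $V$ over $K^{p^k}$ contained in $M$. It has $D=dp^{nk}$ elements, and by separability it is also a basis of $V'$ over $K'^{p^k}$. Let $N_r$ be the $K'^{p^k}$-linear operator that agrees with $G_r$ on this basis.

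**Lemma 3.2.** *The number $w(G)$ does not depend on $K'$. If $\omega\in\mathbb R$ and $w(u\cdot G-G)\ge\omega$ for all $u\in p^kU$, then $G_r=N_r+O(\omega)$.*

*Proof.* By (2), for large $r$ and all $c\in K'^{p^l}$,
$$v([G_r,c])\ge v(c)+p^r\big(\epsilon p^l+\min_av(c_a)\big).$$
So $G_r=N_r+O(\omega)$ holds with no hypothesis when $k$ is large. In that case $\min(\omega,w(G))$ is determined by the action of $G_r$ on a fixed finite subset of $M$. This proves the first assertion.

For the second, take $l\geq k$ large. Write $c\in K'^{p^k}$ as $\sum\delta_uc_u$, where $u$ runs through representatives of $p^kU/p^lU$, $c_u\in K'^{p^l}$, and $v(c_u)-v(c)$ is bounded below independently of $c$. By (3), $[G_r,\delta_u]=O(\omega)$. Hence $c^{-1}[G_r,c]=O(\omega)$ uniformly in $c\neq0$, which is what we need. ∎

By (3), $w$ is submultiplicative, satisfies $w(G^p)=pw(G)$, and is invariant under $U$ and $\mathcal G$. The separated completion $\mathcal S$ of $\mathcal R$ is thus a non-zero Banach $C$-algebra with power-multiplicative norm.

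**Lemma 3.3.** *Let $G\in\mathcal S$ and $\omega\in\mathbb R$ satisfy $w(G)\ge\omega$ and $w(u\cdot G-G)\ge\omega+2p$ for all $u\in p^kU$. Put $D=dp^{nk}$. There are $\chi_0=1,\chi_1,\dots,\chi_D\in\bar K$ with*
$$v(\chi_i)\ge i\omega,\qquad w\Big(\sum_i\chi_iG^{D-i}\Big)\ge D\omega+1 .$$
*If $G\in\mathcal R$ and $\sum\chi_{r,i}T^{D-i}$ is the characteristic polynomial of $N_r$, we may also require $v(\chi_i-\chi_{r,i}^{1/p^r})\ge i\omega+1$ for large $r$.*

*Proof.* By density we may assume $G\in\mathcal R$. Lemma 3.2 gives $N_r=O(\omega)$ and $G_r^i=N_r^i+O(i\omega+2p)$. By (3), $N_{r+1}=N_r^p+O(p\omega+2p)$.

The characteristic polynomial of $N_r^p$ has coefficients $\chi_{r,i}^p$. Hence $\chi_{r+1,i}=\chi_{r,i}^p+O(ip\omega+2p)$. From some $r_0$ on, the elements $\chi_{r,i}^{1/p^r}$ therefore differ from each other by elements of valuation at least $i\omega+1$.

Put $\chi_i=\chi_{r_0,i}^{1/p^{r_0}}$. Since $\chi_{r,i}=O(i\omega)$, we have $v(\chi_i)\ge i\omega$. Finally,
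$$\Big(\sum\chi_iG^{D-i}\Big)_r=\sum\chi_{r,i}N_r^{D-i}+O(D\omega+1),$$
and the sum on the right vanishes by Cayley–Hamilton. ∎

Let $Z$ be the Berkovich spectrum of $\mathcal S$. We use three facts [Be, Theorems 1.2.1, 1.3.1, 7.4.1]: $Z$ is non-empty and compact; $w(G)=\min_{x\in Z}v(G(x))$; and the indicator of every open and closed subset of $Z$ comes from an idempotent of $\mathcal S$.

**Proposition 3.4.** *The map $x\mapsto(a\mapsto t_a(x))$ identifies $Z$ with a $\mathcal G$-stable subset of $X(C)$ that is a union of at most $d$ cosets of $Uz$.*

*Proof.* Fix $a\in F$. Call $\omega$ *good* if $w(t_a-c)\ge\omega$ for some locally constant function $c:Z\to C$. Then $0$ is good.

Fix $\omega_0$, and choose $k$ with $w(u\cdot t_a-t_a)\ge\omega_0+2p$ for $u\in p^kU$. Suppose $\omega\le\omega_0$ is good. We may assume that differences of distinct values of $c$ have valuation less than $\omega$. Then $c$ is invariant under $p^kU$.

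Apply Lemma 3.3 to $G=t_a-c$. At each $x\in Z$, some root $\beta$ of $\sum\chi_iT^{D-i}$ satisfies $v(G(x)-\beta)\ge\omega+1/D$. These conditions define finitely many closed sets, any two of which are equal or disjoint. So $\omega+1/D$ is good. As $D$ depends only on $\omega_0$, every real number is good. Hence $t_a$ takes its values in $C$.

We have $w(t_a-1)>0$ by (2), and $w(t_a-1)\to\infty$ as $a\to0$. Thus $Z$ embeds continuously in $X(C)$. The action of $u\in U$ is $\tau\mapsto\tau+uz$, and that of $\mathcal G$ is the natural one.

If $Z$ contained $d+1$ cosets of the compact group $Uz$, there would be a locally constant $U$-invariant function $Z\to E$ with at least $d+1$ values. By Lemma 3.3 with $k=0$ and $\omega=0$, these would all be roots of a monic polynomial of degree $d$ over $E$. This is impossible. ∎

### 3.2. Projectors

Let $\iota$ be an idempotent in the closure of $K^{\rm perf}[F]$ in $\mathcal S$. Choose $G\in K^{\rm perf}[F]$ with $w(G-\iota)>0$. Since $G_{r+1}-G_r=(G^p-G)_r$, the $G_r$ converge to a bounded $E$-linear operator $P(\iota)$ on $V$. It does not depend on $G$, and
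$$G_r=P(\iota)+O(w(G-\iota)).\tag4$$
By (3), $P$ respects products, orthogonal sums, and the actions of $U$ and $\Gamma$.

Put
$$s=\min_{\tau\in Z}\ \max_{u\in F}\ \nu(\tau-uz)\in\mathbb R\cup\{\infty\}.$$
The maximum exists because $F$ is locally compact, and the minimum exists by Proposition 3.4. For an integer $k<s+1$, let $\iota_{u,k}$ be the indicator of $\{\tau\in Z:\nu(\tau-uz)>k-1\}$. As $u$ runs through $F/\varpi^k\mathcal O_F$, these sets partition $Z$.

**Lemma 3.5.** *For $k<s+1$, the operator $P(\iota_{u,k})$ is defined and preserves $M$.*

*Proof.* For $j=0,1$, let $\mathcal S_j$ be the closure of $\tilde A[1/y_j][F]$ in $\mathcal S$. We show by induction on $k$ that $\iota_{u,k}\in\mathcal S_j$. For $k\ll0$ these functions are constant.

Suppose the claim holds for some $k<s$. Each function $\tau\mapsto Y_i(\tau-uz)$ is a power series in finitely many elements $z(-ua)t_a-1$, so it lies in the closure of $\tilde A[F]$. Hence
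$$G(\tau)=\iota_{u,k}(\tau)\,Y_{j+k}(\tau-uz)/Y_j$$
defines an element of $\mathcal S_j$.

A point of the support of $\iota_{u,k}$ has the form $u'z+\tau'$ with $u'\equiv u\bmod\varpi^k$ and $\nu(\tau')>k$. By Lemma 2.2(ii), the value of $G$ there is integral with residue in $\mathbb F_q$. This residue vanishes exactly when $u'\equiv u\bmod\varpi^{k+1}$. Therefore
$$\iota_{u,k+1}=\iota_{u,k}-\lim_iG^{(q-1)q^i}\in\mathcal S_j .$$

Now let $x\in M$ and $x'=P(\iota_{u,k})x$. By (4), $x'$ lies in the closure of $M[1/y_j]$ for $j=0,1$. For $\phi\in M^*$, the series $\phi(x')\in K$ thus lies in the closure of $A[1/y_j]$, where only $y_j$ can have negative exponents. As this holds for both values of $j$, we get $\phi(x')\in A$. So $x'\in M^{**}=M$. ∎

**Proposition 3.6.** *We have $s=\infty$, that is, $Z\subset Fz$.*

*Proof.* Suppose $s<\infty$, and choose $\tau_0\in Z$ and $u\in F$ realising $s$. By Proposition 3.4 we can apply Proposition 2.4 to $\tau_0-uz$. It gives $i$ such that
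$$\omega:=v(Y_i(\tau_0-uz))=h(i-s)\notin\mathcal P .$$
Put $\iota=\iota_{u,\lceil s\rceil}$. Its support contains $\tau_0$, and $\nu(\tau-uz)\ge s$ on this support. By Lemma 2.2(i), the function $\iota(\tau)Y_i(\tau-uz)$ has $w=\omega$.

Approximate its two factors by $G'\in K^{\rm perf}[F]$ and $G''\in\tilde A[F]$, with errors satisfying $w\geq\omega+2$. Put $G=G'G''$. Then $w(G)=\omega$, and by (3) and (4),
$$G_r=P(\iota)G''_r+O(\omega+2).$$
For large $r$, the operator $P(\iota)G''_r$ preserves $M$.

Choose $k$ so large that Lemma 3.3 applies to $G$ and $\omega$. There is $0\ne g\in A$ such that all elements of $M$ have coordinates in $g^{-1}A$ in the chosen $K^{p^k}$-basis. Thus $N_r=N'_r+O(\omega+2)$, where the matrix $N'_r$ has entries in $g^{-1}A$.

Since $w(G^D)=D\omega$, Lemma 3.3 forces $v(\chi_l)=l\omega$ for some $l\ge1$. Then $v(\chi_{r,l})=p^rl\omega$ for large $r$. The corresponding coefficient for $N'_r$ differs from $\chi_{r,l}$ by $O(l\omega+2)$, so it has the same valuation. It lies in $g^{-l}A$. Hence
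$$\omega+p^{-r}v(g)\in\mathcal P\qquad(r\gg0).$$
Take coordinates in the $\mathbb Q$-independent family $(v(y_i))$ and let $r\to\infty$. We obtain $\omega\in\mathcal P$, a contradiction. ∎

*Proof of Theorem 1.1.* For $\Sigma\subset F$ compact and open, let $P_\Sigma$ be the projector attached to the indicator of $Z\cap\Sigma z$. By Proposition 3.6 and Lemma 3.5, it is defined and preserves $M$. By (3),
$$\delta_xP_\Sigma\delta_x^{-1}=P_{x+\Sigma},\qquad\gamma P_\Sigma\gamma^{-1}=P_{\gamma\Sigma}.$$
In particular $M$ is a finite direct sum of $A$-modules $P_{u+U}M$. Shrink $\Gamma$ so that it fixes the cosets that occur, and fix one such $u\in F$.

Put $M_k=P_{u+p^kU}M$ for $k\geq0$. This is a closed $A_k$-submodule, and for $l\ge k$,
$$M_k=\bigoplus_{x\in p^kU/p^lU}\delta_xM_l=A_k\otimes_{A_l}M_l .\tag5$$
So the inclusions identify all the spaces $M_k/\mathfrak m_kM_k$. Lifts $x_k\in M_k$ of a given class satisfy $x_{k+1}-x_k\in\mathfrak m_kM_k\subset\mathfrak m^{p^k}M$. They converge to an element of $R=\bigcap M_k$ that does not depend on the lifts. Hence $R\simeq M_k/\mathfrak m_kM_k$ for all $k$.

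By (5), the map $A\otimes_ER\to M_0$ is bijective modulo $\mathfrak m_k$ for every $k$, so it is bijective. The operators $\delta_{u-\gamma u}\gamma$ preserve each $M_k$, hence $R$. For $\gamma$ close to $1$ they are trivial on $R\simeq M_0/\mathfrak mM_0$. Then $\gamma x=\delta_{\gamma u-u}x$ for $x\in R$, which says that $M_0\simeq L_u^{\dim R}$. We conclude by Lemma 3.1. ∎

**Remark 3.7.** Let $F=\mathbb Q_p$, and let $\gamma$ generate $\Gamma=1+p^2\mathbb Z_p$. Define an extension $M=Ax_1\oplus Ax_2$ of $A$ by $A$ by $\gamma x_1=x_1$ and $\gamma x_2=x_2+\delta_1x_1$. The measure $\sum_{i<p^r}\delta_{\gamma^i}$ gives mass $1$ to $\Gamma^{p^r}$, so it is not in $(\gamma^{p^r}-1)A$. Hence $M\to A$ splits on no open subgroup, whereas every surjection $L(R)\to A$ splits on one. So $M$ is not of the form $L(R)$.

## 4. The effective bound

This section uses only §2.1, and $E$ and $F$ are arbitrary. Put $l=f+3$ and $\beta_k=2n(k+l-1)p^{k+l}$.

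Let $\mathbf k$ be a complete algebraically closed field of characteristic $p$ with value group $\mathbb Q$. For $\Phi=\sum c_at_a\in\mathbf k[U]$, put $v(\Phi)=\min v(c_a)$ and $\Phi(\tau)=\sum c_a\tau(a)$.

**Proposition 4.1.** *Let $\tau\in X(\mathbf k)$ satisfy $\min_{u\in U}v(\tau(u)-1)=1$. For every function $\phi:U/p^kU\to\mathbb F_p$, there is $\Phi\in\mathbf k[U]$ with $v(\Phi)\ge-\beta_k$ and*
$$\Phi(u\tau)\equiv\phi(u)\pmod{\mathfrak m_{\mathbf k}}\qquad(u\in U).$$

*Proof.* Choose $\rho$ so that $\kappa=e\rho=v_\rho(p)$ is irrational and $1-1/p<\kappa<1$. Every non-zero element of $B^b$ has a single dominant term. So $B=B_\rho(\mathbf k)$ is a field, with value group $\mathbb Q+\mathbb Z\kappa$.

If $v(x-1)\ge1$, then $[x]-1=\sum[x_i]p^i$ with $x_0=x-1$ and $v(x_i)\ge p^{-i}$. Thus $v_\rho([x]-1)\ge1$, with equality if $v(x-1)=1$. Since $\kappa<1$, the same holds for $\log[x]$, and the exponential series gives, for $s\geq0$,
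$$v_\rho\big(\log[x]-p^{-s}([x]^{p^s}-1)\big)\ge s\kappa+1.\tag6$$

*Inverting $\Lambda(\tau)$.* On $B\otimes_{\mathbb Q_p}F$, let $v^\otimes$ be the least valuation of the coordinates in a $\mathbb Z_p$-basis of $\mathcal O_F$. Then $v^\otimes(\Lambda(\tau))=1$.

This algebra is the product of the rings $B\otimes_{F_0,\sigma}F$ over the $f$ embeddings $\sigma$ of $F_0$. Each factor is a field, because $\rho$ has order $e$ modulo the value group of $B$. If an element has components $\sum_{i<e}b_{\sigma,i}\varpi^i$, these have valuations $\min_i(v_\rho(b_{\sigma,i})+i\rho)$, and $v^\otimes=\min_{\sigma,i}v_\rho(b_{\sigma,i})$.

The Frobenius $\varphi$ does not decrease $v_\rho$ on $W(\mathcal O_{\mathbf k})[1/p]$, so it extends to the closure of this ring, where $\varphi\log[x]=p\log[x]$. For $\Lambda(\tau)$ this gives $\varphi(b_{\sigma,i})=p\,b_{\varphi\sigma,i}$, hence
$$v_\rho(b_{\sigma,i})\le v_\rho(b_{\varphi\sigma,i})+\kappa .$$
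Since $\varphi$ permutes the embeddings cyclically, every component of $\Lambda(\tau)$ has valuation at most $1+f\kappa$. Therefore $\Lambda(\tau)$ is invertible and
$$v^\otimes(\Lambda(\tau)^{-1})\ge-1-(f+1)\kappa\ge-l\kappa.$$

*Extracting digits.* Let $\mu:U\to\mathbb Z_p$ be a coordinate form. From $u=\Lambda(\tau)^{-1}\Lambda(u\tau)$ we get
$$\mu(u)=\sum_ib_i\log[\tau(ua_i)],$$
where the $b_i\in B$ are independent of $u$ and $v_\rho(b_i)\ge-l\kappa$.

Fix $j\ge0$ and put $s=j+l$. Replace the logarithms using (6), and replace $b_i$ by $b_i'\in B^b$ with $v_\rho(b_i-b_i')\ge j\kappa$. The total error lies in $B^b$ and has valuation at least $j\kappa+1$. It therefore lies in $W(\mathfrak m_{\mathbf k})[1/p]+p^{j+1}W(\mathbf k)$.

The terms $[x]p^t$ of $b'_i$ with $t<-l$ have $v(x)>0$. Deleting them adds an error in $W(\mathfrak m_{\mathbf k})[1/p]$. What remains of $b_i'$ is $p^{-l}\xi_i$, with $\xi_i\in W(\mathbf k)$ and $v_\rho(\xi_i)\ge0$. Thus
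$$\sum_i\xi_i\big([\tau(p^sua_i)]-1\big)\equiv p^{l+s}\mu(u)\pmod{W(\mathfrak m_{\mathbf k})+p^{2s+1}W(\mathbf k)}.\tag7$$

Let $\Xi\in\mathbf k[p^sU]$ be the Witt coordinate of index $2s$ of
$$\sum_i\xi_i([t_{p^sa_i}]-1)\in W(\mathbf k[p^sU]).$$
By (7), $\Xi(u\tau)$ reduces to the $j$-th Witt coordinate of $\mu(u)\in W(\mathbb F_p)$. If $v(x)=2s$, each $[x]\xi_i$ is integral modulo $p^{2s+1}$. Hence $v(\Xi)\ge-2sp^{2s}$. The $p^s$-th root of $\Xi$ lies in $\mathbf k[U]$, has valuation at least $-2sp^s$, and interpolates the same digit.

Finally, $\phi$ is a polynomial in the $nk$ digits of index $j<k$, of degree at most $p-1$ in each. We conclude because $n(p-1)\sum_{j<k}2(j+l)p^{j+l}\le\beta_k$. ∎

**Theorem 4.2.** *Let $m\geq1$ and let $I$ be an ideal stable under $1+p^m\mathcal O_F$. If the image of $I$ in $E[U/p^kU]$ is non-zero, then*
$$\mathfrak m^N\subset I\quad\text{for }N=2n^2(k+f+2)\,p^{k+m+f+3}.$$

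*Proof.* Choose $g\in I$ and $\phi:U/p^kU\to\mathbb F_p$ with $\int\phi\,dg\ne0$. Let $v$ be a discrete rank one valuation of $\operatorname{Frac}A$ centred on $\mathfrak m$, normalised by $v(\mathfrak m)=p^{-m}$. Let $\mathbf k$ be a completed algebraic closure, and let $z\in X(\mathbf k)$ be the character $a\mapsto\delta_a$.

Proposition 4.1 applies to $\tau=p^mz$ and gives $\Phi=\sum c_at_a$. With $\gamma_a=1+p^ma$,
$$\sum_ac_a\,\gamma_a(g)=\int_Uz(u)\,\Phi(u\tau)\,dg(u)\equiv\int_U\phi\,dg\pmod{\mathfrak m_{\mathbf k}}.$$
The right side is a unit. So some $\gamma_a(g)\in I$ has valuation at most $\beta_k=p^m\beta_k\,v(\mathfrak m)$.

Such valuations detect the integral closure $\bar I$ [HS, §6.8], so $\mathfrak m^{p^m\beta_k}\subset\bar I$. In a regular local ring of dimension $n$, one has $\overline{I^n}\subset I$ by the Briançon–Skoda theorem ([LS]; see [HS, §13.3]). Hence $\mathfrak m^{np^m\beta_k}\subset I$. ∎

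*Proof of Theorem 1.2.* For the bound, apply Theorem 4.2 with $d<p^k\le pd$, noting that $\mathfrak m_k\subset\mathfrak m^{p^k}$.

For optimality, let $n\ge2$ and $p^k\le d<p^{k+1}$. Put $N=p^{m+k}(1+k(1-1/p))$. Let $\mathcal M$ be the set of linear forms $\mu:U\to\mathbb Z_p$ with $\mu(a_1)\equiv1$ and $\mu(a_2)\equiv0$ modulo $p^m$. It is stable under $1+p^m\mathcal O_F$.

Define $\mu_*:A\to E[[t]]$ by $\delta_u\mapsto(1+t)^{\mu(u)}$. The ideal $I=\bigcap_{\mu\in\mathcal M}\mu_*^{-1}(t^NE[[t]])$ is stable, and it does not contain $(\delta_{a_1}-1)^{N-1}$. Consider
$$g=\prod_{b=0}^{p^k-1}(\delta_{a_2}-\delta_{p^mba_1}),$$
which has degree $p^k$. For $\mu\in\mathcal M$, write $\mu(a_2)=p^mc\,\mu(a_1)$ with $c\in\mathbb Z_p$. The order of $\mu_*g$ is
$$\sum_bp^{m+\operatorname{val}_p(c-b)}\ \ge\ p^m\Big(p^k+\sum_{j<k}(p^{k-j}-p^{k-j-1})p^j\Big)=N.$$
So $g\in I$, and $I$ contains an element of degree $d$. Since $N\ge p^md(k+1)/(2p)$ and $k+1\geq\log_p(d+1)$, the theorem follows. ∎

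## 5. Applications

The group $H=\left(\begin{smallmatrix}\Gamma&\mathcal O_F\\0&1\end{smallmatrix}\right)$ acts on $F$ by affine maps. Write $H_u$ for the stabiliser of $u\in F$.

**Corollary 5.1.** *Suppose $F\ne\mathbb Q_p$. Let $\pi$ be a smooth representation of $H$ with $\pi^U$ finite-dimensional. There are finitely many points $u_i\in F$, finite-dimensional smooth representations $\sigma_i$ of $H_{u_i}$, and an $H$-equivariant map*
$$\bigoplus_i\operatorname{Ind}_{H_{u_i}}^H\sigma_i\longrightarrow\pi$$
*with finite-dimensional kernel and cokernel. Moreover, there are integers $d,c\ge0$ with $\dim\pi^{p^kU}=dp^{nk}+c$ for all large $k$.*

*Proof.* By Nakayama's lemma, the dual $M$ of $\pi$ is a $\Gamma$-module. The module $L(R)$ in Theorem 1.1 is the sum of the modules $E[[H]]\otimes_{E[[H_u]]}(\delta_u\otimes R_u)$, over representatives $u$ of the $\Gamma$-orbits in $F/U$. Dualising gives the first assertion.

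For large $k$, we have $M'\cap\mathfrak m_kM=0$ and $p^kU$ acts trivially on $M''$, so that $H_1(p^kU,M'')\simeq(M'')^n$. As $L(R)$ is free,
$$\dim M/\mathfrak m_kM=p^{nk}\dim R+\dim M'+(n-1)\dim M''.\qquad∎$$

The faithfulness theorem of [HMS] has the following form at finite level.

**Corollary 5.2.** *Let $\Gamma=1+p^m\mathcal O_F$ with $m\geq1$, and let $\pi$ be a smooth representation of $H$ on which $p^sU$ acts non-trivially. If*
$$2n^2(k+f+2)\,p^{k+m+f+3}\le p^s,$$
*then every element of $A$ that annihilates $\pi$ maps to zero in $E[U/p^kU]$.*

*Proof.* The annihilator of $\pi$ is $\Gamma$-stable and does not contain $\mathfrak m^{p^s}$. Apply Theorem 4.2. ∎
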